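\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathbf X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tR}{\widetilde{\mathcal R}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\rL}{\mathrm L}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\uU}{\underline U}
\newcommand{\oU}{\overline U}

\title{A short convergence proof for the time-splitting\\
of gradient flows with two dissipation potentials}
\author{Claude}
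\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mielke, Rossi, and Stephan proved that alternating between two gradient systems
with a common energy approximates the system whose dual dissipation potential
is the sum of the two. We give a shorter proof under the same hypotheses. It
treats exact substeps and Alternating Minimizing Movements together. Only one
force is kept from each substep, and Fatou's lemma takes the place of Young
measures. In the discrete case this force comes from a single minimization with
a truncated dual potential, so that De Giorgi's variational interpolant is not
needed.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A generalized gradient system $(\X,\cE,\cR)$ is made of a reflexive Banach
space, an energy that may depend on time and need not be convex, and a convex
dissipation potential with conjugate $\cR^*$. The state $u$ and the force $\xi$
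obey
\begin{equation}\label{GF}
 -\xi(t)\in\partial\cR(u'(t)),\qquad \xi(t)\in\partial\cE(t,u(t))
 \qquad\text{for a.a.\ }t.
\end{equation}
The variational theory of such equations \cite{AGS,RoS,MRS13} rests on the
energy-dissipation balance
\begin{equation}\label{EDB}
 \cE(t,u(t))+\int_s^t\big\{\cR(u')+\cR^*(-\xi)\big\}\dd r
 =\cE(s,u(s))+\int_s^t\partial_t\cE(r,u(r))\dd r\qquad (s\le t).
\end{equation}
Given a chain rule, the inequality ``$\le$'' on the whole time interval implies
\eqref{GF}. Convergence of approximations thus becomes a matter of lower
semicontinuity.

\subsection*{Splitting the dissipation}

Suppose that $\cR^*=\cR_1^*+\cR_2^*$. Cut $[0,T]$ into short cells and let
mechanism $j$ act alone, at double speed, on the $j$-th half of each cell. A
substep may be an exact flow or one implicit minimization. Product formulas
that split the energy were obtained in \cite{KaM} for Hilbert spaces and in
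\cite{ClM} for metric spaces. For a split dissipation, Mielke, Rossi, and
Stephan proved the following \cite[Thms.~3.3 and 6.1]{MRS25}. The precise
statement is Theorem~\ref{main} below.

\begin{introtheorem}
Assume the hypotheses of the existence theory for \eqref{GF}, and that the
Fr\'echet subdifferential of $\cE$ never has more than one element. Then both
schemes converge, along subsequences, to a solution of \eqref{GF} and
\eqref{EDB} with $\cR^*=\cR_1^*+\cR_2^*$.
\end{introtheorem}

They also showed that the condition on the subdifferential cannot be dropped.
Their proof extracts weak $\rL^1$ limits of the forces and identifies them
through Young measures for the weak topology \cite[Thm.~3.2]{RoS}. For the
discrete scheme it also uses De Giorgi's variational interpolant, two
measurable selection theorems, and De Giorgi's lemma \cite[Lem.~6.1]{MRS13}.
That version of the lemma assumes radial differentiability of $\cR$, a
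restriction removed in \cite{MiR} by Moreau--Yosida regularization.

The recent sequel \cite{MRS26} extends the discrete result to spaces that are
not nested and to more than two potentials. Its proof is again organized around
compactness and the identification of limiting forces. Our comparison with it
is limited to this outline. We do not treat its extensions, nor the block
systems of \cite[Sec.~7]{MRS25}.

\subsection*{The simplified argument}

The proof below is based on two observations.

\emph{The forces need not converge.} From each substep we keep one force, whose
cost $\cR_j^*$ is covered by the drop in energy. This gives step functions
$\zeta_{1,n},\zeta_{2,n}$, where $n$ labels the partition. By Fatou's lemma,
\[
 \liminf_{n\to\infty}\big\{\cR_1^*(-\zeta_{1,n}(t))+\cR_2^*(-\zeta_{2,n}(t))\big\}
\]
is integrable in $t$. Wherever it is finite, a subsequence depending on $t$
shows that the limit curve has a force at time $t$, and bounds the cost of this
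force. Nothing else is needed for \eqref{EDB}.

\emph{One force takes one minimization.} Let $c$ be the gain of an implicit
step per unit time. Repeat the step with $\max\{\cR_j^*,c\}$ in place of
$\cR_j^*$. We show that the new problem has a minimizer whose Euler--Lagrange
force satisfies $\cR_j^*(-\zeta)\le c$. This replaces the variational
interpolant, the measurable selections, and De Giorgi's lemma.

Several other ingredients of \cite{MRS25} drop out as well: the continuity
properties of the repetition operators, the Arzel\`a--Ascoli theorem, and the
attainment and biconjugation results for the inf-convolution. The existence
theorem for the exact substeps is no longer an input, since it follows from the
discrete case.

\subsection*{Sources of the ideas}

The repeated velocities, their lower estimate, and the role of the singleton
condition are taken from \cite{MRS25}. The final chain-rule argument is
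classical. Applying Fatou's lemma to slopes is standard in the metric theory
\cite{AGS}, see also \cite{SaS}. Flei{\ss}ner \cite{Fle} bases the convergence
of minimizing movements on a lower bound for the gain per unit time.

Lemma~\ref{sandwich} is a nonconvex sandwich statement in the spirit of
\cite{ClL,LeR,LeL}. Its conclusion can also be read off from the De Giorgi
estimate of \cite{MiR}. What we contribute is its direct proof by truncation,
and the reduction of both splitting schemes to one force per substep.

\paragraph{Plan of the paper.}
Section~\ref{s:setup} lists the assumptions and three textbook tools, and
Section~\ref{s:scheme} states the theorem. Section~\ref{s:proof} contains the
convergence proof, except for the one-step estimate of the discrete scheme,
which is derived in Section~\ref{s:MM}. Appendix~\ref{s:app} recovers the
additional convergences noted in \cite{MRS25}.

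\section{Setting and hypotheses}\label{s:setup}

\subsection{Assumptions on the gradient systems}

All assumptions are taken from \cite{MRS25}. The Banach spaces
$(\X_j,\|\cdot\|_j)$, $j=1,2$, are separable and reflexive, with dual norms
$\|\cdot\|_{j,*}$. The embedding $\X_2\subset\X_1$ is dense and continuous, so
that $\X_1^*\subset\X_2^*$.

The energy $\cE:[0,T]\times\X_1\to(0,\infty]$ is finite exactly on
$[0,T]\times\mathrm D_0$, where $\mathrm D_0\subset\X_2$. We put
$S_E=\{u:\sup_t\cE(t,u)\le E\}$. For $u\in\mathrm D_0$, the Fr\'echet
subdifferential $\partial^j\cE(t,u)$ consists of those $\xi\in\X_j^*$ for which
\[
 \cE(t,u+v)\ge\cE(t,u)+\langle\xi,v\rangle+o(\|v\|_j)
 \qquad\text{as }v\to0\text{ in }\X_j.
\]

\begin{hypothesis}[Energy]\label{hE}
For $u\in\mathrm D_0$ the function $\cE(\cdot,u)$ is differentiable, and
$|\partial_t\cE|\le C_\#\cE$ for a constant $C_\#$. If $t_n\to t$ and
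$u_n\weakto u$ in $\X_1$, with all $u_n$ in one set $S_E$, then
\begin{gather}
 \cE(t,u)\le\liminf_n\cE(t_n,u_n),\qquad
 \partial_t\cE(t_n,u_n)\to\partial_t\cE(t,u),\label{lsc}\\
 \partial^j\cE(t_n,u_n)\ni\xi_n\weakto\xi\text{ in }\X_j^*
 \quad\Longrightarrow\quad\xi\in\partial^j\cE(t,u)\qquad(j=1,2).\label{closed}
\end{gather}
\end{hypothesis}

The bound on $\partial_t\cE$ gives
\begin{equation}\label{exp}
 \cE(t,u)\le\mathrm e^{C_\#|t-s|}\,\cE(s,u).
\end{equation}
Hence $\cE(t,\cdot)$ is sequentially weakly lower semicontinuous on both spaces.

\begin{hypothesis}[Dissipation]\label{hR}
Each $\cR_j:\X_j\to[0,\infty)$ is convex and lower semicontinuous, with
$\cR_j(0)=0$. Both $\cR_j$ and $\cR_j^*:\X_j^*\to[0,\infty)$ grow superlinearly.
\end{hypothesis}

The rescaled potentials are $\tR_j(v)=2\cR_j(v/2)$, with $\tR_j^*=2\cR_j^*$.
The effective potential on $\X_1$ is
\[
 \cR_\eff(v)=\inf\{\cR_1(v_1)+\cR_2(v_2):\ v_j\in\X_j,\ v_1+v_2=v\}.
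\]
The supremum defining its conjugate separates into suprema over $v_1$ and
$v_2$. Thus $\cR_\eff^*=\cR_1^*+\cR_2^*$ on $\X_1^*$.

\begin{hypothesis}[Chain rule]\label{hCR}
Let $j\in\{1,2\}$, $u\in\AC([0,T];\X_j)$, and $\xi\in\rL^1(0,T;\X_j^*)$.
Suppose that $\xi(t)\in\partial^j\cE(t,u(t))$ a.e., that $\cE(t,u(t))$ is
bounded, and that $\|\xi\|_{j,*}\|u'\|_j$ is integrable. Then
$t\mapsto\cE(t,u(t))$ is absolutely continuous, with derivative
$\langle\xi(t),u'(t)\rangle+\partial_t\cE(t,u(t))$ a.e.
\end{hypothesis}

\begin{hypothesis}[Quantitative Young estimate]\label{hQ}
There are $c_{\mathrm Y},C_{\mathrm Y}>0$ such that
\[
 \cR(v)+\cR^*(\xi)\ge c_{\mathrm Y}\|v\|\,\|\xi\|_*-C_{\mathrm Y}
 \qquad\text{on }\X\times\X^*
\]
for each of the pairs $(\X,\cR)=(\X_1,\cR_1)$, $(\X_2,\cR_2)$, and
$(\X_1,\cR_\eff)$.
\end{hypothesis}

\begin{hypothesis}[Singleton condition]\label{hS}
Each set $\partial^2\cE(t,u)$ has at most one element.
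\end{hypothesis}

Since $\partial^1\cE\subset\partial^2\cE$, this gives
\begin{equation}\label{single}
 \zeta_1\in\partial^1\cE(t,u),\quad\zeta_2\in\partial^2\cE(t,u)
 \quad\Longrightarrow\quad\partial^1\cE(t,u)=\{\zeta_1\}=\{\zeta_2\}.
\end{equation}

A \emph{solution} of a gradient system $(\X,\cE,\cR)$ on $[a,b]$ is a pair
$(u,\xi)\in\AC([a,b];\X)\times\rL^1(a,b;\X^*)$, with $u$ valued in
$\mathrm D_0$, that satisfies \eqref{GF} and \eqref{EDB} with finite integrals.
This is the notion used for the substeps in \cite{MRS25}. As there, the chain
rule is understood to hold on subintervals too. We need this only for the
existence of exact substeps.

\subsection{Three textbook tools}

Besides elementary convex analysis and integration theory, we use the following
facts about a separable reflexive space $\X$.
\begin{itemize}
\item[(T1)] A bounded, uniformly integrable sequence in $\rL^1(0,T;\X)$ has a
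weakly convergent subsequence \cite[Sec.~IV.2]{DiU}.
\item[(T2)] A weakly measurable function with values in $\X$ is strongly
measurable \cite[Sec.~II.1]{DiU}.
\item[(T3)] Let $f:\X\to(-\infty,\infty]$ be proper and lower semicontinuous,
let $\cQ:\X\to\mathbb R$ be convex and continuous, and let $v$ minimize
$f+\cQ$. Then there are $v_m\to v$, $\hat v_m\to v$, and Fr\'echet subgradients
$\zeta_m\in\partial f(v_m)$, $\eta_m\in\partial\cQ(\hat v_m)$ such that
$f(v_m)\to f(v)$ and $\|\zeta_m+\eta_m\|_*\to0$ \cite[Thm.~2.33]{Mor}.
\end{itemize}
The fuzzy sum rule (T3) serves only to write down the Euler--Lagrange equation
of a minimization step.

\section{The splitting schemes and the convergence theorem}\label{s:scheme}

Fix $u_0\in\mathrm D_0$ and a sequence of partitions of $[0,T]$, not
necessarily uniform, with mesh sizes $h_n\to0$. A \emph{cell} is an interval
$J=(t_{k-1},t_k]$ between consecutive nodes. We write $\tau$ for its length,
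and $J_1,J_2$ for its left and right halves.

Starting from $U_n(0)=u_0$, we build $U_n\in\AC([0,T];\X_1)$ half by half. On
$J_j=(a,b]$ the two schemes proceed as follows.
\begin{itemize}
\item[(F)] \emph{Exact flows.} The pair $(U_n,\xi_n)$ is any solution of
$(\X_j,\cE,\tR_j)$ on $[a,b]$ that starts from $U_n(a)$.
\item[(M)] \emph{Alternating Minimizing Movements.} The curve $U_n$ is affine
on $[a,b]$, and $U_n(b)$ is any minimizer over $\X_j$ of
\[
 u\mapsto\tfrac\tau2\,\tR_j\big(\tfrac2\tau(u-U_n(a))\big)+\cE(b,u)
 =\tau\,\cR_j\big(\tfrac1\tau(u-U_n(a))\big)+\cE(b,u).
\]
The piecewise constant interpolant is $\oU_n=U_n(b)$ on $(a,b]$, with
$\oU_n(0)=u_0$.
\end{itemize}

The \emph{repeated velocity} $V_{j,n}$ equals $\frac12U_n'$ on each $J_j$ and
is copied by translation to the other half of $J$. In the notation of
\cite{MRS25} it is $\frac12\mathbb T^{(j)}U_n'$. We need only the two
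identities
\begin{equation}\label{cell}
 \int_JV_{j,n}\dd r=\int_{J_j}U_n'\dd r,\qquad
 \int_J\cR_j(V_{j,n})\dd r=\int_{J_j}\tR_j(U_n')\dd r.
\end{equation}

\begin{theorem}[Convergence of both schemes]\label{main}
Assume Hypotheses \ref{hE}--\ref{hS}. Then the substeps of {\upshape(F)} and
{\upshape(M)} are solvable. For either scheme there are a subsequence, a level
$E>0$, a curve $U\in\AC([0,T];\X_1)$ with $U(0)=u_0$ and values in $S_E$, and
functions $V_j\in\rL^1(0,T;\X_j)$ and $\xi\in\rL^1(0,T;\X_1^*)$ with the
following properties.
\begin{enumerate}
\item[\upshape(i)] For every $t\in[0,T]$ we have $U_n(t)\weakto U(t)$ in
$\X_1$, and for {\upshape(M)} also $\oU_n(t)\weakto U(t)$. Moreover,
\[
 V_{j,n}\weakto V_j\ \text{ in }\rL^1(0,T;\X_j),\qquad
 U_n'\weakto U'=V_1+V_2\ \text{ in }\rL^1(0,T;\X_1).
\]
\item[\upshape(ii)] For a.a.\ $t$,
\[
 \partial^1\cE(t,U(t))=\{\xi(t)\}\qquad\text{and}\qquad
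 -\xi(t)\in\partial\cR_\eff(U'(t)).
\]
The pair $(U,\xi)$ satisfies \eqref{EDB} with $\cR=\cR_\eff$ for all
$0\le s\le t\le T$.
\item[\upshape(iii)] The decomposition of $U'$ is optimal, that is,
$\cR_\eff(U')=\cR_1(V_1)+\cR_2(V_2)$ a.e.
\end{enumerate}
\end{theorem}

\begin{remark}
The wording of \cite[Thm.~3.3]{MRS25} has $\partial^1\cE(t,U(t))\ne\emptyset$
for all $t$. This must be read as ``almost all'', which is what is proved
there. Indeed, the hypotheses hold for $\X_j=\mathbb R$, $\cR_j(v)=v^2/2$, and
$\cE(u)=2+\tanh(\sqrt[3]{u})$. Here $\partial\cE(0)=\emptyset$, but solutions
starting from small $u_0\ge0$ visit $0$.
\end{remark}

\section{Proof of convergence}\label{s:proof}

In this section the curves $U_n$ are given. Their existence is shown in
Section~\ref{ss:exist}.

\subsection{One force per substep and a priori estimates}

For (F) put $\uU_n=U_n$. For (M) put $\uU_n=U_n(a)$ on $[a,b)$ for each half
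$(a,b]$, and $\uU_n(T)=U_n(T)$. In both cases
\begin{equation}\label{gronwall}
 \cE(t,\uU_n(t))\le\mathrm e^{C_\#t}\,\cE(0,u_0).
\end{equation}
For (F) this follows from \eqref{EDB} and Gr\"onwall's lemma. For (M) it
follows from \eqref{exp}, since minimality gives
$\cE(b,U_n(b))\le\cE(b,U_n(a))$. By \eqref{exp} again, $\uU_n$ takes its values
in $S_E$ for $E:=\mathrm e^{2C_\#T}\cE(0,u_0)$.

\begin{proposition}[One force per substep]\label{onestep}
For each half $J_j=(a,b]$ of a cell $J$ there are $s\in[a,b]$, $w\in S_E$, and
$\zeta\in\partial^j\cE(s,w)$ such that
\begin{equation}\label{step}
 \cE(b,U_n(b))+\int_J\big\{\cR_j(V_{j,n})+\cR_j^*(-\zeta)\big\}\dd r
 \le\cE(a,U_n(a))+\int_a^b\partial_t\cE(r,\uU_n)\dd r.
\end{equation}
For {\upshape(F)} we have $w=U_n(s)$. For {\upshape(M)} we have
$\tau\cR_j\big((w-U_n(a))/\tau\big)\le E$.
\end{proposition}

\begin{proof}
For (F), choose $s\in(a,b)$ at which $\xi_n(s)\in\partial^j\cE(s,U_n(s))$ and
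$\cR_j^*(-\xi_n)$ does not exceed its mean over $(a,b)$. Then $\zeta=\xi_n(s)$
satisfies $\tau\cR_j^*(-\zeta)\le\int_a^b\tR_j^*(-\xi_n)\dd r$. Now
\eqref{step} follows from \eqref{EDB} and \eqref{cell}. Scheme (M) is treated
in Section~\ref{ss:step}.
\end{proof}

Let $\zeta_{j,n}$ be the step function that equals this $\zeta$ on the whole
cell $J$. Summing \eqref{step} over all halves gives
\begin{equation}\label{EDI}
\begin{aligned}
 \cE(T,U_n(T))&+\sum_{j=1}^2\int_0^T
 \big\{\cR_j(V_{j,n})+\cR_j^*(-\zeta_{j,n})\big\}\dd r\\
 &\le\cE(0,u_0)+\int_0^T\partial_t\cE(r,\uU_n)\dd r\ \le\ C:=(1+C_\#T)E.
\end{aligned}
\end{equation}

By superlinearity, for each $L>0$ there is $C_L\ge0$ such that
$L\|v\|_1\le\tR_j(v)+C_L$ for $v\in\X_j$ and $j=1,2$. Together with
\eqref{cell} and \eqref{EDI} this yields, for measurable $A\subset[0,T]$,
\begin{equation}\label{modulus}
 \int_A\|U_n'\|_1\dd r\le\omega(|A|),\qquad
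 \omega(\delta):=\inf_{L>0}\frac{C+C_L\delta}{L}\to0\quad\text{as }\delta\to0.
\end{equation}
The point $w$ of Proposition~\ref{onestep} satisfies
$\|w-U_n(a)\|_1\le\omega(\tau)$. For (F) this is \eqref{modulus}. For (M),
insert $v=\frac2\tau(w-U_n(a))$ in the inequality defining $C_L$. Consequently,
for $t\in J$,
\begin{equation}\label{close}
 \uU_n(t),\ \oU_n(t),\text{ and the two points $w$ of $J$ lie within }
 2\omega(h_n)\text{ of }U_n(t)\text{ in }\X_1.
\end{equation}

\subsection{The limit curve and the rate term}

\textbf{Claim 1.} \emph{Along a subsequence, assertion {\upshape(i)} holds, $U$
takes its values in $S_E$, and for every interval $I\subset[0,T]$}
\begin{equation}\label{rate}
 \int_I\cR_j(V_j)\dd r\le\liminf_n\int_I\cR_j(V_{j,n})\dd r.
\end{equation}

The $V_{j,n}$ are bounded and uniformly integrable in $\rL^1(0,T;\X_j)$, by
\eqref{EDI} and superlinearity. So are the $U_n'$ in $\rL^1(0,T;\X_1)$, by
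\eqref{modulus}. Using (T1), pass to weak limits $V_j$ and $W$, and define
$U(t)=u_0+\int_0^tW\dd r$. Then $U_n(t)\weakto U(t)$ for every $t$. By
\eqref{close}, $\uU_n(t)$ and $\oU_n(t)$ have the same weak limit, and
\eqref{lsc} gives $U(t)\in S_E$.

Let $t_n$ be the last node of the $n$-th partition in $[0,t]$. By \eqref{cell},
\[
 \int_0^{t_n}\big(U_n'-V_{1,n}-V_{2,n}\big)\dd r=0.
\]
The integral over $(t_n,t)$ tends to $0$ by uniform integrability. Hence
$\int_0^t(W-V_1-V_2)\dd r=0$ for every $t$, that is, $U'=V_1+V_2$.

Finally, $V\mapsto\int_I\cR_j(V)\dd r$ is convex and, by Fatou's lemma, lower
semicontinuous on $\rL^1$. It is therefore weakly lower semicontinuous, which
gives \eqref{rate}.

\subsection{The slope term}

\textbf{Claim 2.} \emph{There is $\xi\in\rL^1(0,T;\X_1^*)$ such that
$\partial^1\cE(t,U(t))=\{\xi(t)\}$ a.e., and for every interval
$I\subset[0,T]$}
\begin{equation}\label{slope}
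 \int_I\cR_\eff^*(-\xi)\dd r
 \le\liminf_n\int_I\big\{\cR_1^*(-\zeta_{1,n})+\cR_2^*(-\zeta_{2,n})\big\}\dd r.
\end{equation}

Let $\ell(t)$ be the pointwise lower limit of the integrand on the right. By
Fatou's lemma and \eqref{EDI}, $\ell$ is integrable. Fix $t>0$ with
$\ell(t)<\infty$, and a subsequence realizing $\ell(t)$. Since the $\cR_j^*$
are nonnegative and coercive, we may assume that
$\zeta_{j,n}(t)\weakto\zeta_j$ in $\X_j^*$ for $j=1,2$.

By construction, $\zeta_{j,n}(t)\in\partial^j\cE(s_{j,n},w_{j,n})$ with
$s_{j,n}\to t$ and $w_{j,n}\in S_E$. By \eqref{close}, $w_{j,n}\weakto U(t)$.
Thus \eqref{closed} gives $\zeta_j\in\partial^j\cE(t,U(t))$. By \eqref{single},
both $\zeta_j$ equal the only element $\xi(t)$ of $\partial^1\cE(t,U(t))$. Weak
lower semicontinuity of the $\cR_j^*$ now yields
\begin{equation}\label{pointwise}
 \cR_\eff^*(-\xi(t))=\cR_1^*(-\xi(t))+\cR_2^*(-\xi(t))\le\ell(t).
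\end{equation}

It remains to check measurability. Let $A_m$ be the set of times at which
$\partial^1\cE(t,U(t))$ has an element of norm at most $m$. By \eqref{closed},
weak compactness of balls, and uniqueness of this element, $A_m$ is closed and
the element depends weakly continuously on $t\in A_m$. The sets $A_m$,
$m\in\mathbb N$, cover almost all of $[0,T]$, so $\xi$ is measurable by (T2).
It is integrable by \eqref{pointwise} and the superlinearity of $\cR_1^*$.
Integrating \eqref{pointwise} over $I$ and applying Fatou's lemma gives
\eqref{slope}.

\subsection{Conclusion by the chain rule}

By \eqref{lsc} we have $\cE(T,U(T))\le\liminf_n\cE(T,U_n(T))$. The powers
$\partial_t\cE(r,\uU_n(r))$ are bounded by $C_\#E$ and converge pointwise to
$\partial_t\cE(r,U(r))$. With Claims 1 and 2, inequality \eqref{EDI} becomes
\begin{equation}\label{limit}
 \cE(T,U(T))+\int_0^Tg\dd r\le\cE(0,u_0)+\int_0^T\partial_t\cE(r,U)\dd r,
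\end{equation}
where $g:=\cR_1(V_1)+\cR_2(V_2)+\cR_\eff^*(-\xi)$. On the other hand, the
Fenchel--Young inequality and $U'=V_1+V_2$ give
\begin{equation}\label{chain}
 \langle-\xi,U'\rangle\ \le\ \cR_\eff(U')+\cR_\eff^*(-\xi)\ \le\ g
 \qquad\text{a.e.}
\end{equation}

Since $g$ is integrable, so is $\|\xi\|_{1,*}\|U'\|_1$, by Hypothesis~\ref{hQ}.
The chain rule therefore applies, and it turns \eqref{limit} into
$\int_0^Tg\dd r\le\int_0^T\langle-\xi,U'\rangle\dd r$. Hence both inequalities
in \eqref{chain} are equalities a.e. The first equality means that
$-\xi\in\partial\cR_\eff(U')$, and inserting it in the chain rule gives
\eqref{EDB} on every $[s,t]$. This is (ii). The second equality is (iii).\qed

\section{The minimization step}\label{s:MM}

Fix a half $J_j=(a,b]$ and its starting point $u=U_n(a)\in\mathrm D_0$. On
$\X_j$ consider $\cR=\cR_j$ and
\[
 f(v)=\frac{\cE(b,u+\tau v)-\cE(b,u)}{\tau}.
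\]
The function $f$ is bounded below and sequentially weakly lower semicontinuous.
It satisfies $f(0)=0$ and $\partial f(v)=\partial^j\cE(b,u+\tau v)$. A step of
(M) sets $U_n(b)=u+\tau v^+$, where $v^+$ minimizes $f+\cR$. Then $V_{j,n}=v^+$
on $J$.

\subsection{Truncating the dual potential}

The first lemma is standard, cf.\ \cite[Sec.~4]{MRS13}.

\begin{lemma}[Euler--Lagrange equation]\label{EL}
Let $\cQ:\X_j\to\mathbb R$ be convex, lower semicontinuous, and coercive. Then
$f+\cQ$ has a minimizer. For each minimizer $v$ there is
$\zeta\in\partial f(v)$ with $-\zeta\in\partial\cQ(v)$.
\end{lemma}

\begin{proof}
A minimizer exists by the direct method. As a finite, convex, lower
semicontinuous function on a Banach space, $\cQ$ is locally Lipschitz. So (T3)
applies and the $\eta_m$ are bounded. Along a subsequence,
$\zeta_m\weakto\zeta$ and $\eta_m\weakto-\zeta$. Since $f(v_m)$ is bounded,
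\eqref{exp} and \eqref{closed} give $\zeta\in\partial f(v)$. Passing to the
limit in the subgradient inequality for $\eta_m$ gives
$-\zeta\in\partial\cQ(v)$.
\end{proof}

\begin{lemma}[A force covered by the gain]\label{sandwich}
Let $c:=-\min(f+\cR)\ge0$. There are $v\in\X_j$ and $\zeta\in\partial f(v)$
such that
\[
 f(v)+\cR(v)\le0\qquad\text{and}\qquad\cR^*(-\zeta)\le c.
\]
\end{lemma}

\begin{proof}
Let $\cQ$ be the convex, lower semicontinuous function with conjugate
\[
 \cQ^*=\max\{\cR^*,c\}.
\]
Since $\min\cR^*=0$, we have $\cR^*\le\cQ^*\le\cR^*+c$ and $\min\cQ^*=c$.
Therefore $\cR-c\le\cQ\le\cR$ and $\cQ(0)=-c$.

Let $v$ minimize $f+\cQ$, and choose $v=0$ if $0$ is a minimizer. Then
\[
 f(v)+\cR(v)\le f(v)+\cQ(v)+c\le\cQ(0)+c=0.
\]
Lemma~\ref{EL} provides $\zeta\in\partial f(v)$ with
$v\in\partial\cQ^*(-\zeta)$.

Suppose that $\cR^*(-\zeta)>c$. Then the convex functions $\cQ^*$ and $\cR^*$
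agree near $-\zeta$. Hence $v\in\partial\cR^*(-\zeta)$ as well, and
$\cQ(v)=\langle-\zeta,v\rangle-\cR^*(-\zeta)=\cR(v)$. It follows that
\[
 \min(f+\cQ)=f(v)+\cR(v)\ge-c=f(0)+\cQ(0).
\]
So $0$ is a minimizer, and $v=0$ by our choice. But $0\in\partial\cR^*(-\zeta)$
means that $\cR^*(-\zeta)=\min\cR^*=0\le c$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{onestep} for scheme (M)}\label{ss:step}

Take $v$ and $\zeta$ from Lemma~\ref{sandwich}, and put $s=b$ and $w=u+\tau v$.
Since $c=-f(v^+)-\cR(v^+)$, the inequality $\cR^*(-\zeta)\le c$ reads
\[
 \cE(b,U_n(b))+\tau\cR_j(v^+)+\tau\cR_j^*(-\zeta)
 \le\cE(b,u)=\cE(a,u)+\int_a^b\partial_t\cE(r,u)\dd r.
\]
This is \eqref{step}. The other inequality of the lemma, with \eqref{exp} and
\eqref{gronwall}, gives
\[
 \cE(b,w)+\tau\cR_j\big((w-u)/\tau\big)\le\cE(b,u)\le\mathrm e^{C_\#T}\cE(0,u_0).
\]
Hence $w\in S_E$ and $\tau\cR_j((w-u)/\tau)\le E$.\qed

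\subsection{Solvability of the substeps}\label{ss:exist}

The substeps of (M) are solvable by Lemma~\ref{EL} with $\cQ=\cR_j$. Thus
Theorem~\ref{main} is proved for (M), without any reference to (F).

Apply this result on $[a,b]$, with both spaces equal to $\X_j$ and both
potentials equal to $\cR_j$. By convexity the effective potential is then
$\tR_j$. The hypotheses carry over, because weak convergence in $\X_j$ implies
weak convergence in $\X_1$, because $\partial^j\cE$ has at most one element,
and because $\tR_j$ inherits the quantitative Young estimate from $\cR_j$. We
obtain a solution of $(\X_j,\cE,\tR_j)$ from any starting point in
$\mathrm D_0$. So the substeps of (F) are solvable, and the proof of
Theorem~\ref{main} is complete.\qed

\appendix
\section{Convergence of energies, dissipations, and forces}\label{s:app}

The following complements are not needed for Theorem~\ref{main}. In
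\cite{MRS25}, the first two are noted after Theorem~3.3, and convergence of the
forces appears in the informal theorem of the introduction.

For (F), let $\mathcal D_n^{\mathrm{rate}}(I)$ and
$\mathcal D_n^{\mathrm{slope}}(I)$ be the integrals over $I$ of $\tR_j(U_n')$
and $\tR_j^*(-\xi_n)$, where $j$ is the mechanism active at each time. For (M),
let $\xi_n$ on $J_j=(a,b]$ be an Euler--Lagrange force of the step, that is, an
element of $\partial^j\cE(b,U_n(b))\cap(-\partial\cR_j(v^+))$.

\begin{proposition}
Along the subsequence of Theorem~\ref{main}, the following hold for all
intervals $I\subset[0,T]$ and all $t\in[0,T]$.
\begin{enumerate}
\item[\upshape(a)] $\int_I\cR_j(V_{j,n})\dd r\to\int_I\cR_j(V_j)\dd r$ for
$j=1,2$.
\item[\upshape(b)] For {\upshape(F)} we have $\cE(t,U_n(t))\to\cE(t,U(t))$ and
\[
 \mathcal D_n^{\mathrm{rate}}(I)\to\int_I\cR_\eff(U')\dd r,\qquad
 \mathcal D_n^{\mathrm{slope}}(I)\to\int_I\cR_\eff^*(-\xi)\dd r.
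\]
\item[\upshape(c)] For {\upshape(F)} we have $\xi_n\weakto\xi$ in
$\rL^1(0,T;\X_2^*)$. The same holds for {\upshape(M)} if, as in the
introduction of \cite{MRS25}, all $\cE(t,\cdot)$ are $\lambda$-convex with
respect to $\|\cdot\|_1$ for one $\lambda\in\mathbb R$.
\end{enumerate}
\end{proposition}

\begin{proof}
If finitely many real sequences satisfy $\liminf_nx_n^i\ge x^i$ and
$\limsup_n\sum_ix_n^i\le\sum_ix^i$, then $x_n^i\to x^i$ for each $i$. We now
know that \eqref{limit} is an equality. So this principle applies to the left
side of \eqref{EDI}, with the rate integrals cut at the endpoints of $I$. It
gives (a).

For (b) it suffices to take $I=[0,t]$ with $t>0$. If $t'<t$ and $n$ is large,
the cells contained in $I$ cover $(0,t']$. Then \eqref{cell} and the choice of
$\zeta$ give
\[
 \mathcal D_n^{\mathrm{rate}}(I)\ge\sum_j\int_0^{t'}\cR_j(V_{j,n})\dd r,\qquad
 \mathcal D_n^{\mathrm{slope}}(I)\ge\sum_j\int_0^{t'}\cR_j^*(-\zeta_{j,n})\dd r.
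\]
Use \eqref{lsc}, \eqref{rate}, and \eqref{slope}, and let $t'\uparrow t$. Each
of the three quantities in (b) then has a lower limit no smaller than the
asserted limit. By the balances \eqref{EDB} for the substeps and for $U$, their
sum converges to the sum of the asserted limits. The same principle gives (b).

For (c) we first show that $(\xi_n)$ is bounded and uniformly integrable in
$\rL^1(0,T;\X_2^*)$. By superlinearity it suffices to bound
$\sum_{J,j}\int_{J_j}\tR_j^*(-\xi_n)\dd r$. For (F) this sum is at most $C$.
For (M), the Fenchel equality and $\lambda$-convexity give, on each half,
\[
 \tau\cR_j^*(-\xi_n)\le\langle\xi_n,U_n(a)-U_n(b)\rangle
 \le\cE(b,U_n(a))-\cE(b,U_n(b))+\tfrac{|\lambda|}2\|U_n(b)-U_n(a)\|_1^2.
\]
The right sides sum to at most $C+\frac{|\lambda|}2\omega(T)^2$.

By \eqref{closed} and Hypothesis~\ref{hS}, for a.a.\ $t$ every subsequence of
$(\xi_n(t))$ that is bounded in $\X_2^*$ converges weakly to $\xi(t)$. Let
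$\phi\in\rL^\infty(0,T;\X_2)$. By dominated convergence, the integral of
$\langle\xi_n-\xi,\phi\rangle$ over $\{\|\xi_n\|_{2,*}\le m\}$ tends to $0$ for
each $m$. By uniform integrability, the integral over the complement tends to
$0$ as $m\to\infty$, uniformly in $n$. This proves (c).
\end{proof}

\end{document}
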